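\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathscr{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sf}{S^{\mathrm{f}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
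\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\RBS}{RBS}

\begin{document}

\title{Unstable algebraic K-theory: commutativity via open stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ørsnes Jansen's theorem that the monoidal reductive Borel--Serre category of an exact category realises to an $\mathbb{E}_\infty$-space. It comes down to the contractibility of the open star of a simplex. We also give a short proof of her identification of this space with Yuan's partial algebraic K-theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\textbf{Reductive Borel--Serre categories.} Let $M$ be a finitely generated projective module over a ring $A$. Clausen and Ørsnes Jansen organise the splittable flags of $M$ into a category $\RBS(M)$, whose realisation sits between the general linear group and K-theory (\cite{CJ}):
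\begin{align*}
\operatorname{BGL}(M)\rightarrow |\RBS(M)|\rightarrow K(A).
\end{align*}
These categories are the components of a single monoidal category, which can be defined for any exact category $\cC$ and which we denote by $\M(\cC)=\M_{\RBS}(\cC)$. An object is a list of non-zero objects of $\cC$, a morphism presents its source as the associated graded of a flag in its target, and the product is concatenation.

\medskip

\textbf{The question of commutativity.} In general there is no morphism between the lists $(c,d)$ and $(d,c)$, so $\M(\cC)$ has no braiding. There is only a zigzag
\begin{align}\label{zigzag}
(c,d)\longrightarrow (c\oplus d)\longleftarrow (d,c).
\end{align}
Ørsnes Jansen discovered that the product nevertheless becomes coherently commutative after realisation (\cite{J}). This is the main theorem of that paper. It is what allows her to apply the group completion theorem and the theory of cellular $\mathbb{E}_k$-algebras, and so it underlies the homological stability theorems for $\RBS$-categories in \cite{J} and \cite{RW}.

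\medskip

\textbf{Main results.} We reprove this theorem in its original generality.

\begin{theorem*}[\ref{main}]
Let $\cC$ be an exact category. The $\mathbb{E}_1$-structure on $|\M(\cC)|$ given by concatenation extends to an $\mathbb{E}_\infty$-structure, naturally in $\cC$.
\end{theorem*}

As in \cite[\S 8.1]{J}, which in turn follows Yuan (\cite[\S 4]{Yuan}), an Eckmann--Hilton argument reduces the theorem to showing that
\begin{align*}
\Phi\colon \M(\cC\times\cD)\rightarrow \M(\cC)\times\M(\cD)
\end{align*}
realises to a homotopy equivalence, and for this one uses Quillen's Theorem A. The difference lies in how its hypothesis is checked. The proof in \cite{J} enlarges $\M(\cC)$ by allowing zero entries (\S 6.2) and passes to twisted arrow categories. It then sets up a dictionary between these and the $S_\bullet$-construction (\S 7.2), and appeals to a siftedness statement for partitioned linearly ordered sets (\S 3.3). We need none of these steps. The left fibres of $\Phi$ itself are posets, and each has the homotopy type of a product of two open stars.

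A second route to the theorem, also taken in \cite{J}, is to compare with Yuan's partial algebraic K-theory $K^\partial$, which he had shown to be $\mathbb{E}_\infty$. We do not need this comparison, but it too has a short proof.

\begin{theorem*}[\ref{comparison}]
Let $\cC$ be an exact category. The $\mathbb{E}_1$-spaces $K^\partial(\cC)$ and $|\M(\cC)|$ are equivalent.
\end{theorem*}

The point here is that the nerve of $\M(\cC)$ is a free monoid in every degree. The formula expressing it in terms of the $S_\bullet$-construction therefore preserves colimits, and it is enough to evaluate that formula on a simplex. This replaces the Lawvere theory and the cofinality arguments of \cite[\S\S 2--4]{J}.

\medskip

\textbf{Earlier work.} Both theorems are due to Ørsnes Jansen. The operation of deleting zero entries also appears in \cite[\S 6.2]{J}, and Lemma \ref{flags generate} is observed in \cite[\S 4.3]{J}. We include the arguments, and no result of \cite{J} or \cite{Yuan} is assumed. The retraction in Lemma \ref{stars} is classical (see \cite[\S 70]{Munkres}). Construction \ref{resolution} is modelled on the flagged necklaces by which Dugger and Spivak describe the rigidification of a simplicial set (\cite{DS}), and Proposition \ref{products} is an analogue of the compatibility of rigidification with products. For simplicial spaces, formulas of necklace type are due to Yuan (\cite[\S 5]{Yuan}) and to Barkan and Steinebrunner (\cite{BS}); the latter also argue by reduction to representables, in presheaves on necklaces.

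\medskip

\textbf{Overview.} In \S 2 we recall the category $\M(\cC)$, and in \S 3 we prove the main theorem. The comparison with partial K-theory occupies \S 4, which is independent of \S 3. We close with two questions in \S 5.

\medskip

\textbf{Conventions and notation.} Exact categories are assumed to be small. We write $\cS$ for the $\infty$-category of spaces, and $\Mon(-)$ and $\CMon(-)$ for $\mathbb{E}_1$- and $\mathbb{E}_\infty$-monoids with respect to the cartesian product. A \emph{chain} in a poset is a finite, non-empty, linearly ordered subset.

\section{Preliminaries on flags}

We recall the monoidal $\RBS$-category of \cite[\S 7]{CJ}, arranging the notation so that a morphism is recorded by one chain in one poset.

\subsection{The monoidal reductive Borel--Serre category}

Let $c$ be an object of an exact category $\cC$. Let $\Sub(c)$ be the poset of admissible subobjects of $c$, where $x\leq y$ if $x\rightarrowtail c$ factors through an admissible monomorphism $x\rightarrowtail y$. In this case the quotient $y/x$ is defined up to unique isomorphism, and it vanishes precisely when $x=y$. By the Noether isomorphism theorem (\cite[Proposition 2.15 and Lemma 3.5]{Buhler}), the map
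\begin{align}\label{noether}
[x,y]\longrightarrow \Sub(y/x),\qquad z\mapsto z/x,
\end{align}
is an isomorphism of posets, with inverse given by pullback. It preserves subquotients: there are canonical isomorphisms $(z'/x)/(z/x)\cong z'/z$.

\begin{notation}
Let $a=(a_1,\ldots,a_p)$ be a list of non-zero objects. Form a poset $P(a)$ by stacking $\Sub(a_1),\ldots,\Sub(a_p)$ on top of each other, identifying the greatest element of each with the least element of the next. The least and greatest elements of the $\Sub(a_i)$ are the \emph{joints} of $P(a)$. They form a chain $\sigma_a$ with $p+1$ elements. For the empty list, $P(a)=\sigma_a$ is a point.

A \emph{flag} in $a$ is a chain $\tau=\{x_0<\cdots<x_n\}$ in $P(a)$ containing $\sigma_a$; this amounts to a flag in each $a_i$. Consecutive elements of $\tau$ lie in a unique common $\Sub(a_i)$, so we obtain a list of non-zero objects
\begin{align*}
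\gr\tau=(x_1/x_0,\ldots,x_n/x_{n-1}).
\end{align*}
\end{notation}

\begin{definition}\label{def M}
The objects of $\M(\cC)$ are the finite, possibly empty, lists of non-zero objects of $\cC$. A morphism $g\colon c\rightarrow a$ is a flag $\tau_g=\{x_0<\cdots<x_n\}$ in $a$ together with a termwise isomorphism $c\cong\gr\tau_g$.

By (\ref{noether}), such a morphism identifies $\Sub(c_k)$ with $[x_{k-1},x_k]$. It thus defines an embedding $g_*\colon P(c)\hookrightarrow P(a)$ which preserves subquotients. The composite of $g$ with $h\colon c'\rightarrow c$ is the flag $g_*\tau_h$ with the isomorphism $c'\cong\gr\tau_h\cong\gr(g_*\tau_h)$. Concatenation makes $\M(\cC)$ a strict monoidal category.
\end{definition}

\begin{observation}\label{slices}
The image of $g_*$ consists of the elements comparable with every element of $\tau_g$. So $g_*$ is a bijection from the flags in $c$ to the flags in $a$ containing $\tau_g$. It follows that $g'\colon c'\rightarrow a$ factors through $g$ if and only if $\tau_{g'}\supseteq\tau_g$, and that it then does so uniquely. In other words, $\M(\cC)_{/a}$ is equivalent to the poset of flags in $a$ under reverse inclusion.
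\end{observation}

\subsection{Functoriality}

Let $f\colon\cC\rightarrow\cD$ be exact. For a list $a$, let $\M(f)a$ be obtained by applying $f$ to each entry and deleting the zeros. Applying $f$ to subobjects gives an order preserving map $P(a)\rightarrow P(\M(f)a)$ which takes the joints onto the joints. For $g\colon c\rightarrow a$ as above, the elements $x_{k-1}$ and $x_k$ have the same image precisely when $f(c_k)=0$. The image of $\tau_g$ is therefore a flag with associated graded $\M(f)c$, and this defines $\M(f)g$. Since $f$ preserves quotients, it commutes with the isomorphisms (\ref{noether}), so $\M(f)$ respects composition.

The functor $\M(f)$ is strict monoidal, we have $\M(f'f)=\M(f')\M(f)$, and a natural isomorphism of exact functors induces, entry by entry, a monoidal natural isomorphism. Write $\Ex$ for the $(2,1)$-category of exact categories, exact functors and natural isomorphisms. After realisation we have a functor
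\begin{align*}
|\M(-)|\colon \Ex\longrightarrow\Mon(\cS).
\end{align*}

\section{Homotopy commutativity}

We show that $|\M(-)|$ preserves finite products and deduce the main theorem.

\subsection{Open stars}

The realisation $|P|$ of a poset is the simplicial complex whose simplices are the chains in $P$. Recall that for finite posets, the projections induce a homeomorphism $|P\times Q|\cong|P|\times|Q|$ (\cite[\S 1]{Quillen}).

\begin{lemma}\label{stars}
Let $\sigma$ and $\rho$ be chains in posets $P$ and $Q$. Let $Z$ be the set of chains in $P\times Q$ whose projection to $P$ contains $\sigma$ and whose projection to $Q$ contains $\rho$, ordered by reverse inclusion. Then $|Z|$ is contractible.
\end{lemma}
\begin{proof}
Write $P$ and $Q$ as filtered unions of finite subposets containing $\sigma$ and $\rho$. Then $Z$ is the filtered union of the corresponding posets of chains, so we may assume that $P$ and $Q$ are finite.

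The open star $\operatorname{st}(\sigma)\subseteq|P|$ is the union of the interiors of the simplices containing $\sigma$. It contracts along straight lines to the barycentre of $\sigma$. The projections send the interior of a simplex of $|P\times Q|$ to the interiors of its two images. Hence the union $U$ of the interiors of the simplices belonging to $Z$ is
\begin{align*}
U=\operatorname{st}(\sigma)\times\operatorname{st}(\rho)\subseteq |P|\times|Q|,
\end{align*}
which is contractible.

It remains to see that $U\simeq|Z|$. In the barycentric subdivision of $|P\times Q|$, a point has a coordinate $t_\tau$ for each chain $\tau$, and it lies in the interior of the largest $\tau$ with $t_\tau>0$. Any chain containing a member of $Z$ is in $Z$, so the point lies in $U$ if and only if $t_\tau>0$ for some $\tau\in Z$. Scaling the coordinates $t_\tau$ with $\tau\notin Z$ down to zero, and renormalising, is a deformation retraction of $U$ onto $|Z|$.
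\end{proof}

\subsection{Products}

Quillen's Theorem A states that a functor realises to a homotopy equivalence if all of its left fibres have contractible realisation (\cite[\S 1]{Quillen}).

\begin{proposition}\label{products}
The functor $|\M(-)|\colon\Ex\rightarrow\Mon(\cS)$ preserves finite products.
\end{proposition}
\begin{proof}
The category $\M(0)$ is a point. Let $\Phi\colon\M(\cC\times\cD)\rightarrow\M(\cC)\times\M(\cD)$ be induced by the projections, and fix an object $(a,b)$ of the target. Let $Z$ be the poset of Lemma \ref{stars} for the chains $\sigma_a\subseteq P(a)$ and $\sigma_b\subseteq P(b)$. By that lemma and Theorem A, it suffices to show that the left fibre $\Phi_{/(a,b)}$ is equivalent to $Z$.

Consider an object $e=((c_1,d_1),\ldots,(c_n,d_n))$ of $\M(\cC\times\cD)$. A morphism $\varphi\colon\Phi(e)\rightarrow(a,b)$ consists of a flag in $a$ whose graded pieces are identified with the non-zero $c_k$, and a flag in $b$ whose graded pieces are identified with the non-zero $d_k$. Repeat a term of the first flag wherever $c_k=0$, and of the second wherever $d_k=0$. Then $\varphi$ becomes a pair of sequences
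\begin{align*}
x_0\leq\cdots\leq x_n\ \text{ in }P(a),\qquad y_0\leq\cdots\leq y_n\ \text{ in }P(b),
\end{align*}
each passing through all the joints, together with isomorphisms
\begin{align*}
(c_k,d_k)\cong(x_k/x_{k-1},\,y_k/y_{k-1}).
\end{align*}
The condition $(c_k,d_k)\neq 0$ says that the pairs $z_k=(x_k,y_k)$ increase strictly. So to give $\varphi$ is to give a chain $\tau_\varphi=\{z_0<\cdots<z_n\}\in Z$ and a termwise isomorphism of $e$ with its list of successive quotients. In particular, every element of $Z$ is of the form $\tau_\varphi$ for some $(e,\varphi)$.

We now argue as in Observation \ref{slices}. By (\ref{noether}), $\varphi$ identifies
\begin{align*}
\Sub((c_k,d_k))=\Sub(c_k)\times\Sub(d_k)\cong[x_{k-1},x_k]\times[y_{k-1},y_k]=[z_{k-1},z_k].
\end{align*}
This gives an embedding $\varphi_*\colon P(e)\hookrightarrow P(a)\times P(b)$ which preserves subquotients, and whose image consists of the elements comparable with every $z_k$. Thus $\varphi_*$ is a bijection from the flags in $e$ to the chains containing $\tau_\varphi$. For $u\colon e'\rightarrow e$, the definition of composition, applied in each coordinate, shows that $\varphi\circ\Phi(u)$ is given by the chain $\varphi_*\tau_u$ and the isomorphisms belonging to $u$. Hence $u\mapsto\varphi\circ\Phi(u)$ is a bijection
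\begin{align*}
\Hom(e',e)\xrightarrow{\ \cong\ }\{\varphi'\colon\Phi(e')\rightarrow(a,b)\mid\tau_{\varphi'}\supseteq\tau_\varphi\}.
\end{align*}
So there is exactly one morphism $(e',\varphi')\rightarrow(e,\varphi)$ in $\Phi_{/(a,b)}$ if $\tau_{\varphi'}\supseteq\tau_\varphi$, and there is none otherwise. Therefore $(e,\varphi)\mapsto\tau_\varphi$ is an equivalence $\Phi_{/(a,b)}\simeq Z$.
\end{proof}

\begin{example}
Take $a=(c)$ and $b=(d)$ for one-dimensional vector spaces $c$ and $d$. Then $|P(a)\times P(b)|$ is a square cut along its diagonal, and $U$ is the open square. The poset $Z$ consists of the diagonal and the two triangles. Direct sum turns it into the zigzag (\ref{zigzag}).
\end{example}

\subsection{The Eckmann--Hilton argument}

An $\infty$-category is \emph{semiadditive} if it is pointed and has finite products which are also coproducts. We use two standard facts (\cite[Proposition 2.4.3.9]{HA}, \cite[\S 2]{GGN}). First, $\CMon(\cS)$ is semiadditive. Second, if $\mathcal{A}$ is semiadditive, then both forgetful functors $\CMon(\mathcal{A})\rightarrow\Mon(\mathcal{A})\rightarrow\mathcal{A}$ are equivalences.

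\begin{theorem}\label{main}
The functor $|\M(-)|\colon\Ex\rightarrow\Mon(\cS)$ lifts along the forgetful functor $\CMon(\cS)\rightarrow\Mon(\cS)$. That is, concatenation on $|\M(\cC)|$ extends to an $\mathbb{E}_\infty$-structure, naturally in the exact category $\cC$.
\end{theorem}
\begin{proof}
The category $\Ex$ is semiadditive: the zero category is a zero object, and restriction of exact functors from $\cC\times\cD$ to the two factors has the inverse $(f,f')\mapsto f\oplus f'$. By Proposition \ref{products}, we can form the composite
\begin{align*}
\Ex\simeq\CMon(\Ex)\longrightarrow\CMon(\Mon(\cS))\simeq\Mon(\CMon(\cS)),
\end{align*}
from which $|\M(-)|$ is recovered by forgetting the inner structure. Since $\CMon(\cS)$ is semiadditive, this composite lifts to $\CMon(\CMon(\cS))$. Forgetting the inner structure now gives the required lift to $\CMon(\cS)$.
\end{proof}

\section{Comparison with partial algebraic K-theory}

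We resolve the monoid generated by a semisimplicial space by free monoids. For the semisimplicial space of flags, the resolution turns out to be the nerve of $\M(\cC)$.

\subsection{Notation}

Regard $\Mon(\cS)$ as the full subcategory of simplicial spaces $A$ whose Segal maps $A_n\rightarrow A_1^n$, $n\geq0$, are equivalences, and let $\mathbb{L}$ be left adjoint to the inclusion. Recall that geometric realisations in $\Mon(\cS)$ are computed on underlying spaces, and that the free monoid on a space $G$ is $\coprod_{r\geq0}G^r$ (\cite[\S 3.2.3 and \S 4.1.1]{HA}).

Let $S$ be the simplicial groupoid given by Waldhausen's construction on $\cC$ (\cite[\S 1.3]{Waldhausen}). An object of $S_n$ is a diagram $(x_{st})_{0\leq s\leq t\leq n}$ with $x_{ss}=0$ in which all the sequences $x_{rs}\rightarrowtail x_{rt}\twoheadrightarrow x_{st}$ are exact. Forgetting the choices of subquotients identifies $S_n$, up to equivalence, with the groupoid of objects $c$ equipped with a sequence $0=x_0\leq\cdots\leq x_n=c$ in $\Sub(c)$. Yuan defines
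\begin{align*}
K^\partial(\cC)=\mathbb{L}S.
\end{align*}
Let $\Sf_n\subseteq S_n$ be the full subgroupoid where $x_{st}\neq0$ for all $s<t$. These form a semisimplicial groupoid $\Sf$. Write $\iota_!$ for the left adjoint to the restriction $\iota^*$ from simplicial to semisimplicial spaces.

\begin{lemma}\label{flags generate}
The map $\iota_!\Sf\rightarrow S$ is an equivalence.
\end{lemma}
\begin{proof}
Every map in $\Delta$ is uniquely a surjection followed by an injection, so the formula for left Kan extensions gives $(\iota_!\Sf)_n\simeq\coprod_{[n]\twoheadrightarrow[m]}\Sf_m$. Likewise, a weakly increasing map $[n]\rightarrow\Sub(c)$ is uniquely a surjection $[n]\twoheadrightarrow[m]$ followed by a strictly increasing map.
\end{proof}

\subsection{A free resolution}

Semisimplicial spaces are obtained from strict semisimplicial objects in simplicial sets by inverting the levelwise weak equivalences (\cite[Proposition 1.3.4.25]{HA}). We carry out the next construction strictly. It uses only coproducts and finite products, so it preserves weak equivalences and descends to $\infty$-categories.

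\begin{construction}\label{resolution}
Let $X$ be a semisimplicial space, viewed as a contravariant functor on non-empty finite linearly ordered sets and injections. Let $V$ be such a set, and let $T\subseteq V$ contain both ends of $V$. The \emph{blocks} of $(V,T)$ are the intervals $[s,t]\subseteq V$ between consecutive elements $s<t$ of $T$. Put
\begin{align*}
X(V,T)=\prod_{\text{blocks }B}X(B).
\end{align*}
If $V\supseteq V'\supseteq T'\supseteq T$, then each block of $(V',T')$ lies in a unique block of $(V,T)$. This gives restriction maps $X(V,T)\rightarrow X(V',T')$, compatible with composition. Define
\begin{align*}
F_kX=\coprod_{n\geq0}\ \ \coprod_{[n]=T_0\supseteq\cdots\supseteq T_k\supseteq\{0,n\}}X(T_0,T_k).
\end{align*}
A map $\alpha\colon[l]\rightarrow[k]$ in $\Delta$ acts by passing to the sequence $T_{\alpha(0)}\supseteq\cdots\supseteq T_{\alpha(l)}$, restricting to $X(T_{\alpha(0)},T_{\alpha(l)})$, and renumbering $T_{\alpha(0)}$. Gluing ordered sets end to end makes $F_\bullet X$ a simplicial object in monoids, with unit the summand $n=0$. Let $FX\in\Mon(\cS)$ be its realisation.
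\end{construction}

\begin{proposition}\label{formula}
There is a natural equivalence $FX\simeq\mathbb{L}\iota_!X$.
\end{proposition}
\begin{proof}
Cutting at the elements of $T_k$ shows that $F_kX$ is the free monoid on
\begin{align*}
G_kX=\coprod_{n\geq1}\ \ \coprod_{[n]=T_0\supseteq\cdots\supseteq T_k=\{0,n\}}X_n.
\end{align*}
The functor $G_k$ is a coproduct of evaluation functors, so it preserves colimits. Hence so does each $F_k$, as a functor to $\Mon(\cS)$, and hence so does $F$. The functor $\mathbb{L}\iota_!$ is a left adjoint. Colimit preserving functors on a presheaf category are determined by their restrictions along the Yoneda embedding (\cite[Theorem 5.1.5.6]{HTT}). It therefore suffices to compare the two functors on the representable semisimplicial sets $D^m$, naturally in $[m]$.

Let $W_m$ be the monoid of words in the letters $(s,t)$, $0\leq s<t\leq m$. Write $v\leq w$ if $v$ arises from $w$ by subdividing letters, that is, by substitutions
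\begin{align*}
(s,t)\ \rightsquigarrow\ (s_0,s_1)(s_1,s_2)\cdots(s_{r-1},s_r),\qquad s=s_0<\cdots<s_r=t.
\end{align*}
The subdivision of each letter of $w$ is determined by $v$ and $w$, because the lengths $t-s$ are positive and add up. An element of $F_kD^m$ assigns to each block of $(T_0,T_k)$ a strictly increasing map to $[m]$. Evaluating on the consecutive pairs of $T_i$ gives a word $w_i$, and this is a bijection from $F_kD^m$ to the set of sequences $w_0\leq\cdots\leq w_k$. So $F_\bullet D^m$ is the nerve of the poset $W_m$.

Every word has a unique subdivision into letters of the form $(j-1,j)$, and comparable words have the same one. Thus each component of $W_m$ has a least element, and these least elements are the words in the letters $(j-1,j)$. It follows that $FD^m\rightarrow\pi_0W_m$ is an equivalence, and that $\pi_0W_m$ is the free monoid on these $m$ letters.

On the other hand, maps from $\mathbb{L}\iota_!D^m$ to a monoid $A$ are given by $A_m\simeq A_1^m$, so $\mathbb{L}\iota_!D^m$ is free on the edges $j-1<j$. The formula
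\begin{align*}
(s_0<\cdots<s_r)\mapsto\big((s_0,s_1),\ldots,(s_{r-1},s_r)\big)
\end{align*}
defines a semisimplicial map $D^m\rightarrow\iota^*(\pi_0W_m)$, natural in $[m]$. Its adjoint matches the free generators. We obtain natural equivalences
\begin{equation*}
\mathbb{L}\iota_!D^m\xrightarrow{\ \simeq\ }\pi_0W_m\xleftarrow{\ \simeq\ }FD^m.\qedhere
\end{equation*}
\end{proof}

\subsection{Comparison}

It remains to evaluate $F$ on the flags in $\cC$.

\begin{theorem}\label{comparison}
Let $\cC$ be an exact category. The $\mathbb{E}_1$-spaces $K^\partial(\cC)$ and $|\M(\cC)|$ are equivalent.
\end{theorem}
\begin{proof}
By Lemma \ref{flags generate} and Proposition \ref{formula}, we have $K^\partial(\cC)\simeq F\Sf$.

Let $\mathcal{N}_k=\Fun([k],\M(\cC))^\simeq$ be the groupoid of strings $a^0\rightarrow\cdots\rightarrow a^k$. Including the objects gives a monoidal map from the nerve of $\M(\cC)$ to $\mathcal{N}_\bullet$. This is an equivalence on realisations: in degree $l$ of the groupoid direction, it is the nerve of the equivalence from $\M(\cC)$ to the category of strings of $l$ isomorphisms in $\M(\cC)$. So it suffices to give a levelwise equivalence $F_\bullet\Sf\rightarrow\mathcal{N}_\bullet$ of simplicial monoids in groupoids.

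An object of the summand of $F_k\Sf$ indexed by $T_0\supseteq\cdots\supseteq T_k$ provides a non-zero object $x_{st}$ for all $s<t$ in a common block. Let $a^i$ be the list of the $x_{st}$ with $s<t$ consecutive in $T_i$. For $i\leq j$ and $s<t$ consecutive in $T_j$, the subobjects $x_{sr}$ with $r\in T_i\cap[s,t]$ form a flag in $x_{st}$. The diagram $x$ identifies its graded pieces with the corresponding entries of $a^i$. This defines morphisms $a^i\rightarrow a^j$. They are compatible with composition, since for $s\leq s'\leq r\leq t'$ in a block, the isomorphism $x_{st'}/x_{ss'}\cong x_{s't'}$ carries $x_{sr}/x_{ss'}$ to $x_{s'r}$, compatibly with the given subquotients. The resulting functors $F_k\Sf\rightarrow\mathcal{N}_k$ commute strictly with the simplicial operators and with concatenation.

A morphism into a concatenation of lists is uniquely a concatenation of morphisms. Hence $\mathcal{N}_k$ is the free monoid on the subgroupoid $\mathcal{N}_k^1$ of strings for which $a^k=(c)$ has one entry, and we need only check that $G_k\Sf\rightarrow\mathcal{N}_k^1$ is an equivalence. Let $\mathcal{E}_k$ be the groupoid of non-zero objects $c$ equipped with flags $\tau_0\supseteq\cdots\supseteq\tau_k=\{0,c\}$. Recording the flags of the morphisms $a^i\rightarrow(c)$ gives the second functor in
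\begin{align*}
G_k\Sf\longrightarrow\mathcal{N}_k^1\longrightarrow\mathcal{E}_k,
\end{align*}
and this functor is an equivalence by Observation \ref{slices}. The composite merely forgets the choices of subquotients, so it is an equivalence too. Hence so is the first functor.
\end{proof}

\section{Questions}

We mention two settings which the arguments above do not cover.

\medskip

\textbf{Exact $\infty$-categories.} Partial K-theory is defined for exact $\infty$-categories, where the analogue of $\Sub(c)$ need not be a poset. Is there an equally direct description of the left fibres of $\Phi$ in that setting?

\medskip

\textbf{Isotropic flags.} Symplectic analogues of the $\RBS$-categories are proposed in \cite[\S 11]{J}. An isotropic flag can be viewed as a chain of subobjects which is invariant under taking orthogonal complements. Does an equivariant form of Lemma \ref{stars} give an $\mathbb{E}_\infty$-structure there as well?

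\end{document}
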